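\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\ridge}{\textsc{ridge}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\sr}{sr}

\title{The Ridge Regression Complexity of\\ Principal Component Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many ridge regressions are needed to project a vector onto the top principal components of a matrix. Suppose the matrix has $d$ columns, at most $k$ components above the threshold, and relative gap $\gamma$. For error $\epsilon$ and $\ell=\log(1/\epsilon)$, the answer is
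\[
\Theta\Big(\min\Big\{d,\ \ell/\gamma,\ \sqrt{\ell(k+\ell)/\gamma}\Big\}\Big),
\]
for all $d,k$ and all $\gamma,\epsilon$ below an absolute constant. Earlier methods used $\tilde O(1/\gamma)$ calls, or $\tilde O(k/\sqrt\gamma)$ by computing the components. The new bound is $\tilde O(\sqrt{k/\gamma})$.

The algorithm is deterministic, tolerates an inexact solver, and is not told $k$. The lower bound covers all randomized adaptive algorithms, even if they receive exact solutions and change the regularization parameter at every call. The same bounds hold for principal component regression.
\end{abstract}

\section{Introduction}

Many applications of principal component analysis (PCA) need only the projection of a vector onto the leading components. Frostig, Musco, Musco and Sidford \cite{FMMS} computed this projection from $\tilde O(\gamma^{-2}\log(1/\epsilon))$ ridge regressions, where $\gamma$ is the spectral gap at the threshold. Allen-Zhu and Li \cite{AL} lowered the count to $O(\gamma^{-1}\log(1/(\gamma\epsilon)))$. Alternatively, one can find all $k$ leading components with $\tilde O(k/\sqrt\gamma)$ operator applications \cite{MM}. Neither bound dominates the other, which raises a question:

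\begin{quote}
\emph{How many ridge regressions does one projection really cost?}
\end{quote}

We answer it up to a constant factor. Ignoring logarithms and the trivial bound $d$, the cost is $\sqrt{k/\gamma}$ until $k$ reaches $1/\gamma$, and $1/\gamma$ from then on.

\subsection{Motivation: projection and regression}

Let $A\in\R^{n\times d}$, $M=A^\top A$ and $\lambda>0$. Let $P$ project onto the eigenvectors of $M$ with eigenvalue at least $\lambda$, and let $A_\lambda=AP$. We say that $A$ has \emph{gap} $\gamma$ if $M$ has no eigenvalue in $((1-\gamma)\lambda,(1+\gamma)\lambda)$.

\begin{definition}
Given $y\in\R^d$, \emph{principal component projection} (PCP) asks for $x$ with $\|x-Py\|\le\epsilon\|y\|$. Given $b\in\R^n$, \emph{principal component regression} (PCR) asks for $x$ with $\|A(x-A_\lambda^\dagger b)\|\le\epsilon\|b\|$.
\end{definition}

These are the guarantees of \cite{FMMS}. Throughout, $\gamma,\epsilon\in(0,1/2]$ and
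\[
\ell=\log(1/\epsilon),\qquad Q=\min\Big\{d,\ \ell/\gamma,\ \sqrt{\ell(k+\ell)/\gamma}\Big\}.
\]

\subsection{A first approach: one polynomial for all matrices}

One ridge regression applies $S=\frac12I-\lambda(M+\lambda I)^{-1}$, and $P$ is the step function of $S$ at zero. Previous reductions approximate the step uniformly on both sides of the gap. This takes degree $\Theta(\ell/\gamma)$ \cite{EY}, so that approach cannot go substantially below \cite{AL}.

We instead approximate the step uniformly only up to a point $L$ slightly beyond the gap. The jump is then close to an endpoint, and degree $\ell\sqrt L/\gamma$ suffices. Eigenvalues beyond $L$ are interpolated, at a total cost of $(k+\ell)/\sqrt L$. Balancing the two costs gives $\sqrt{\ell(k+\ell)/\gamma}$. This polynomial depends on the matrix, but the Lanczos method matches its accuracy without constructing it.

\subsection{Main result: matching upper and lower bounds}

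\begin{theorem}[Faster projection]\label{thm:upper}
Suppose $M$ has at most $k$ eigenvalues in $(\lambda,2\lambda)$. A deterministic algorithm, which is not given $k$, uses $O(Q)$ applications of $(M+\lambda I)^{-1}$, each to accuracy $\Theta(\epsilon\gamma^{3/2}/\ell)$, and returns $x$ with
\[
\|x-\varphi(M)y\|\le\epsilon\|y\|.
\]
Here $\varphi$ is a nondecreasing function, independent of $A$ and $y$, that equals $0$ on $[0,(1-\gamma)\lambda]$ and $1$ on $[(1+\gamma)\lambda,\infty)$. In particular, if $A$ has gap $\gamma$ then $x$ solves PCP.
\end{theorem}

One may always take $k=\operatorname{rank}P$, although components above $2\lambda$ cost nothing. Without a gap, the conclusion implies the gap-free guarantee of \cite[Definition 3.1]{AL}.

\begin{theorem}[Optimality]\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following holds for all $d,k\ge1$ and $\gamma,\epsilon\le c_0$. Consider a randomized algorithm that accesses $A\in\R^{d\times d}$ through at most $q$ exact queries of the forms
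\[
Av,\qquad A^\top v,\qquad (A^\top A+\mu I)^{-1}v,
\]
where $v$ and $\mu>0$ are chosen adaptively. If it solves PCP with probability at least $2/3$ on every input with gap $\gamma$ and $\operatorname{rank}P\le k$, then $q=\Omega(Q)$.
\end{theorem}

\begin{corollary}[Regression]\label{cor:pcr}
If $A$ has gap $\gamma$ and $k$ is as in Theorem~\ref{thm:upper}, then PCR can be solved with $O(Q)$ approximate ridge regressions and products with $A$ or $A^\top$. Theorem~\ref{thm:lower} also holds for PCR.
\end{corollary}

The same arguments settle the cost of projection when no ridge solver is available.

\begin{theorem}[Products only]\label{thm:matvec}
Let $d,k\ge1$, $\gamma,\epsilon\le c_0$ and $\kappa\ge2$. On inputs with gap $\gamma$, $\operatorname{rank}P\le k$ and $\|A\|^2\le\kappa\lambda$, the number of products with $A$ and $A^\top$ needed for PCP, deterministically or with probability $2/3$, is
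\[
\Theta\Big(\min\Big\{d,\ \sqrt\kappa\,\ell/\gamma,\ k+\sqrt{\ell(k+\ell)/\gamma}\Big\}\Big).
\]
\end{theorem}

Thus when $\operatorname{rank}P\le k\le\ell/\gamma$, plain products already achieve $O(Q)$, however large $\kappa$ is.

\subsection{Related work}

The closest upper bounds are those of \cite{AL} and of Musco, Musco and Sidford \cite{MMS}, who obtain $O(\gamma^{-1}\log(1/(\gamma\epsilon)))$ calls from Lanczos in finite precision. The terms $d$ and $\ell/\gamma$ in our upper bound are routine consequences of known results, and the third term is the new one. Jin and Sidford \cite{JS} solve PCP in time $\tilde O(\nnz(A)+\sqrt{\nnz(A)\,d\,\sr(A)}\,\kappa/\gamma)$, where $\sr$ is the stable rank. They sample rows of $A$ to solve systems in $(M-\lambda I)^2+\mu^2I$. This is a stronger primitive than ridge regression and lies outside our lower bound. Their running time and ours are incomparable in general.

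Our algorithm has several familiar ingredients. The polynomial analysis of Lanczos is classical \cite{Saad}, and inexact solves are combined with full reorthogonalization in \cite{OSV}. Gaussian smoothing of the step is used in \cite{LC}. Placing roots at outlying eigenvalues is standard in the analysis of conjugate gradients \cite{AxL}.

Derezi\'nski, Epperly and Meyer \cite{DEM}, building on \cite{Chewi}, turn polynomial inapproximability into lower bounds for randomized matrix-vector algorithms; see also \cite{Shamir}. Their method concerns one fixed operator and uses high multiplicities in very large dimension, so it does not capture $k$, $d$, or a varying $\mu$. We instead follow the conditional law of a random matrix under queries. This idea appears for Wishart matrices in \cite{BHSW} and for Haar matrices in \cite{DEM}. We also use the factorization of the characteristic polynomial of a Haar unitary due to Bourgade, Hughes, Nikeghbali and Yor \cite{BHNY}.

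\subsection{Paper layout}
\begin{description}
\item Section~\ref{sec:prelim}: Notation and classical tools.
\item Section~\ref{sec:pcp}: The projection algorithm.
\item Section~\ref{sec:pcr}: The extension to regression.
\item Section~\ref{sec:step}: The polynomial construction and the analysis of inexact Lanczos.
\item Section~\ref{sec:lower}: The lower bounds. Three supporting lemmas are proved in the appendices.
\end{description}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Unmarked norms are Euclidean or spectral, and $\|x\|_B^2=x^\top Bx$. Logarithms are natural and implied constants are absolute. Functions of symmetric matrices act on eigenvalues. Expanding in the two eigenbases shows that, for symmetric $X,Y$,
\begin{equation}\label{eq:lip}
\|f(X)-f(Y)\|_F\le\operatorname{Lip}(f)\,\|X-Y\|_F.
\end{equation}

\paragraph{Ridge regression.} As in \cite{FMMS}, a solver has accuracy $\eta$ if
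\[
\|\ridge(v)-(M+\lambda I)^{-1}v\|_{M+\lambda I}\le\eta\|v\|_{(M+\lambda I)^{-1}}.
\]
Since $M+\lambda I$ dominates both $\lambda I$ and $M$, this implies
\begin{equation}\label{eq:ridge}
\lambda\|\ridge(v)-(M+\lambda I)^{-1}v\|\le\eta\|v\|,\qquad
\|A\,\ridge(A^\top v)-A(M+\lambda I)^{-1}A^\top v\|\le\eta\|v\|.
\end{equation}
Solver errors may be adversarial. Arithmetic outside the solver is taken to be exact.

\paragraph{Smoothed steps.} Let $\Phi$ be the standard normal distribution function and put
\[
G_{w,r}(x)=\Phi(x\sqrt{2r}/w).
\]
This function is $(\sqrt r/w)$-Lipschitz. Let $\bar G_{w,r}$ be obtained by resetting it to $0$ for $x\le-w$ and to $1$ for $x\ge w$. Then $|G_{w,r}-\bar G_{w,r}|\le e^{-r}$.

\paragraph{Classical results.} We use the following facts.
\begin{itemize}
\item (Jackson--Favard \cite[Ch.~7]{DL}.) A smooth $2\pi$-periodic $g$ is within $\frac\pi2D^{-j}\|g^{(j)}\|_\infty$ of a trigonometric polynomial of degree at most $D$, for all $j,D\ge1$.
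\item (Remez \cite[Thm.~5.1.2]{BE}.) If a real trigonometric polynomial $g$ of degree at most $N$ satisfies $|g|\le1$ outside a subset of $[-\pi,\pi)$ of measure $s\le\pi/2$, then $\|g\|_\infty\le e^{4Ns}$.
\item (Weyl, Heine.) The eigenangles $\theta_1,\dots,\theta_N$ of a Haar unitary have density $\frac1{N!}\prod_{s<t}|e^{\ii\theta_s}-e^{\ii\theta_t}|^2$ with respect to $\prod_s\frac{d\theta_s}{2\pi}$. Moreover $\E\prod_sw(\theta_s)$ is the determinant of the $N\times N$ Toeplitz matrix with symbol $w$.
\item (Szeg\H{o} \cite[\S2.1 and Ch.~6]{Simon}.) For a real trigonometric polynomial $g$, the quantity $\E\exp(\sum_sg(\theta_s)-N\hat g_0)$ is nondecreasing in $N$, with limit $\exp(\sum_{p\ge1}p|\hat g_p|^2)$.
\end{itemize}

\section{Projection from fewer ridge regressions}\label{sec:pcp}

Algorithm~\ref{alg} is Lanczos with full reorthogonalization. It decides when to stop by counting Ritz values, which is why it does not need $k$. The constants $c_1,c_2$ are absolute and sufficiently large.

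\begin{algorithm}[ht]
\caption{(\textsc{step}) Applying a smoothed step function}\label{alg}
{\bf input}: procedure $\cA$, vector $y\ne0$, width $a\le1/16$, bound $\rho\ge1$, error $\epsilon$
\begin{algorithmic}
\STATE $r:=\lceil\log(c_1/\epsilon)\rceil$,\quad $q_{\max}:=\lceil c_2\sqrt\rho\,r/a\rceil$,\quad $v_1:=y/\|y\|$
\FOR{$q=1,2,\dots$}
\STATE $w_q:=\cA(v_q)$,\quad $w_q':=w_q-\sum_{i\le q}(v_i^\top w_q)v_i$,\quad $\alpha_q:=v_q^\top w_q$,\quad $\beta_q:=\|w_q'\|$
\STATE $H:=$ the symmetric tridiagonal matrix with diagonal $\alpha_1,\dots,\alpha_q$ and subdiagonal $\beta_1,\dots,\beta_{q-1}$
\STATE $K:=r+\#\{\text{eigenvalues of $H$ in }(a,1/8)\cup(1,\infty)\}$
\IF{$\beta_q=0$ or $q=q_{\max}$ or $q\ge c_2(K+\sqrt{Kr/a})$}
\STATE {\bf return} $\|y\|\,[v_1,\dots,v_q]\,G_{a,r}(H)e_1$
\ENDIF
\STATE $v_{q+1}:=w_q'/\beta_q$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The following guarantee is proved in Section~\ref{sec:step}.

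\begin{lemma}[Step function algorithm]\label{lem:step}
Let $S$ be symmetric with $-\frac12I\preceq S\preceq\frac\rho2I$, and with at most $k$ eigenvalues in $(0,1/6)\cup(1/2,\infty)$. Suppose $\|\cA(v)-Sv\|\le\eta\|v\|$ for all $v$, where $\eta=\epsilon a/(3\sqrt{rq_{\max}})$. Then Algorithm~\ref{alg} returns $x$ with $\|x-\bar G_{a,r}(S)y\|\le\epsilon\|y\|$, and its number of calls to $\cA$ is
\[
O\Big(\min\Big\{\sqrt\rho\,\ell/a,\ k+\sqrt{\ell(k+\ell)/a}\Big\}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $S=\frac12I-\lambda(M+\lambda I)^{-1}$, $\cA(v)=\frac12v-\lambda\,\ridge(v)$, $a=\gamma/8$ and $\rho=1$. By \eqref{eq:ridge}, solver accuracy $\eta=\Theta(\epsilon\gamma^{3/2}/\ell)$ suffices.

An eigenvalue $t$ of $M$ becomes $s(t)=\frac{t-\lambda}{2(t+\lambda)}\in[-\frac12,\frac12)$. The map $s$ sends $(\lambda,2\lambda)$ onto $(0,1/6)$, and $|s(t)|\ge a$ whenever $|t-\lambda|\ge\gamma\lambda$. So Lemma~\ref{lem:step} gives the error bound with $\varphi=\bar G_{a,r}\circ s$.

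There are at most $d$ calls because the $v_i$ are orthonormal. If $k\le\ell/\gamma$ then $k\le\sqrt{\ell k/\gamma}$, and otherwise $\ell/\gamma\le\sqrt{\ell k/\gamma}$. In both cases the count is $O(Q)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:matvec}]
Apply Lemma~\ref{lem:step} to $S=(M-\lambda I)/(2\lambda)$ with $a=\gamma/8$ and $\rho=\kappa$. This matrix has at most $k$ positive eigenvalues, and $\bar G_{a,r}(S)=P$. Again there are at most $d$ calls.
\end{proof}

Besides its $q$ calls, the algorithm uses $O(dq^2)$ operations, $O(dq)$ memory and one $q\times q$ eigendecomposition. The short recurrences of \cite{FMMS,AL} avoid this overhead.

\section{From projection to regression}\label{sec:pcr}

We adapt the geometric series of \cite{FMMS}. Projecting $b$ instead of $A^\top b$ avoids any dependence on $\|A\|^2/\lambda$.

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:pcr}]
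If $d\le\ell$, then $Q=d$ and we can read $A$ with $d$ products. So assume $d>\ell$, which gives $Q\ge\ell$.

Let $B=A(M+\lambda I)^{-1}A^\top$, and let $P'=AA_\lambda^\dagger$ be the projection onto the top left singular vectors. Apply Lemma~\ref{lem:step} to $S=B-\frac12I$ and $b$, with $\cA(v)=A\,\ridge(A^\top v)-\frac12v$ and the parameters of Theorem~\ref{thm:upper}. All the $v_i$ lie in $\operatorname{span}(b)+\operatorname{range}(A)$, so there are at most $d+1$ calls. Thus $O(Q)$ calls give $\hat b$ with $\|\hat b-P'b\|\le\epsilon\|b\|$.

Now set $x_0=0$ and iterate
\[
x_{j+1}=x_j+\ridge\big(A^\top(\hat b-Ax_j)\big)
\]
for $J=\lceil\log_2(1/\epsilon)\rceil$ steps, with accuracy $\eta\le\epsilon/J$. By \eqref{eq:ridge}, the residuals $z_j=\hat b-Ax_j$ satisfy $\|z_{j+1}-(I-B)z_j\|\le\eta\|z_j\|$. We have $0\preceq I-B\preceq I$, and $I-B\preceq\frac12I$ on the range of $P'$. Therefore
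\[
\|z_J\|\le(2^{-J}+\epsilon)\|b\|+J\eta(1+\eta)^J\|\hat b\|=O(\epsilon)\|b\|.
\]
Hence $\|Ax_J-P'b\|=O(\epsilon)\|b\|$. Rescale $\epsilon$ to finish.
\end{proof}

\section{Approximating the step function on a sparse spectrum}\label{sec:step}

We prove Lemma~\ref{lem:step} in three stages. We approximate a step near an endpoint, add roots at the remaining eigenvalues, and then account for solver errors.

\subsection{A step near an endpoint}

\begin{lemma}\label{lem:gauss}
For $0<w\le b\le1$ and $r\ge1$, some polynomial of degree $O(r\sqrt b/w)$ is within $e^{-r}$ of $G_{w,r}$ on $[b-4,b]$.
\end{lemma}

\begin{proof}
Let $\sigma=w/(2\sqrt b)\le1/2$. For $\theta=u+\ii v$ with $|v|\le\sigma$, write $b-2+2\cos\theta=X+\ii Y$. Then
\[
\sin^2u\le2-2\cos u=b-X+2\cos u\,(\cosh v-1)\le2b+|X|,
\]
and so
\[
Y^2=4\sin^2u\,\sinh^2v\le16\sigma^2(2b+|X|)\le8w^2+4w|X|\le12w^2+X^2.
\]
For $s\le0$, integrating along a horizontal ray gives $|\Phi(s+\ii t)|\le e^{t^2/2}\Phi(s)\le e^{(t^2-s^2)/2}$. Also $\Phi(z)=1-\Phi(-z)$. Hence $g(\theta)=G_{w,r}(b-2+2\cos\theta)$ is bounded by $2e^{12r}$ on the strip $|v|\le\sigma$.

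Cauchy's estimate gives $\|g^{(j)}\|_\infty\le2e^{12r}(j/\sigma)^j$ on $\R$. Apply Jackson--Favard with $j=\lceil15r\rceil$ and $D=\lceil ej/\sigma\rceil$. The error is at most $\pi e^{-3r}\le e^{-r}$. Since $g$ is even, we may replace the approximant by its even part, which is a polynomial in $\cos\theta$.
\end{proof}

\subsection{Adding roots at the outliers}

The next lemma is also used in the lower bound.

\begin{lemma}[Completion]\label{lem:complete}
Let $K\ge1$ and $\omega(z)=\prod_{i=1}^K(1-\zeta_iz)$, where $|\zeta_i|\le1/2$. There is a polynomial $h$ of degree at most $10K$ with $h(0)=1$ such that $R=\omega h$ satisfies $|R-1|\le e^{-K}$ on $|z|\le1$. It is real if the $\zeta_i$ are real.
\end{lemma}

\begin{proof}
Let $h$ be the Taylor polynomial of $1/\omega$ of order $10K$. On $|z|=3/2$ we have $|1/\omega|\le4^K$. By Cauchy's estimate, on the unit disk,
\[
|R-1|\le(3/2)^K\,4^K\sum_{p>10K}(2/3)^p=2\big(6(2/3)^{10}\big)^K\le e^{-K}.\qedhere
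\]
\end{proof}

We now construct an approximation $p$, together with a second polynomial $\tilde p$ that bounds its error. The second polynomial will justify the stopping rule.

\begin{lemma}\label{lem:poly}
Let $0<a\le1/16$, let $1\le r\le K$ be integers, and let $Z\subset(a,\infty)$ have at most $K$ points. There are real polynomials $p,\tilde p$ of degree $O(K+\sqrt{Kr/a})$ such that
\begin{enumerate}
\item[(i)] $|G_{a,r}-p|\le O(e^{-r})+|\tilde p|$ on $[-1,\infty)$;
\item[(ii)] $|\tilde p|=O(e^{-r})$ on $[-1,a]\cup Z\cup[1/8,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=1-G_{a,r}$ and $L=\min\{aK/r,1/4\}\ge a$. We approximate $F$ by a product of four factors.

\emph{The jump.} Lemma~\ref{lem:gauss} gives $p_1$ of degree $O(r\sqrt L/a)$ within $e^{-r}$ of $F$ on $[-1,4L]$.

\emph{The roots.} Let $T_j$ be the Chebyshev polynomial of degree $j=\lceil2/\sqrt L\rceil$, and put
\[
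\tau(x)=T_j\Big(\frac{2x+1-3L}{1+3L}\Big).
\]
Then $|\tau|\le1$ on $[-1,3L]$, and $\tau$ increases on $[3L,\infty)$. At $x=4L$ the argument lies in $[1+L,1+2L]$. The bounds $1+j^2u\le T_j(1+u)\le e^{j\sqrt{2u}}$ therefore give $5\le\tau(4L)\le e^6$.

Apply Lemma~\ref{lem:complete} to the numbers $1/\tau(z)$ for $z\in Z\cap(4L,\infty)$, padded with zeros to a list of length $K$. The polynomial $p_2=R\circ\tau$ has degree $O(K/\sqrt L)$. It vanishes on $Z\cap(4L,\infty)$ and is within $e^{-K}$ of $1$ on $[-1,3L]$. By the maximum principle, $|R(t)|\le2|t|^{11K}$ for $|t|\ge1$. So $|p_2|\le2e^{66K}$ on $[3L,4L]$.

\emph{Damping on $[3L,4L]$.} Lemma~\ref{lem:gauss} gives $p_3$ of degree $O(K/\sqrt L)$ within $e^{-73K}$ of $1-G_{L,73K}(x-2L)$ on $[-1,4L]$. It is bounded by $2$ there. It is within $2e^{-73K}$ of $1$ on $[-1,L]$ and of $0$ on $[3L,4L]$.

Set $u=p_1p_2p_3$ and $\tilde u=u\cdot(\tau/3)^K$. Considering the intervals $[-1,L]$, $[L,3L]$ and $[3L,4L]$ separately, and using $F\le e^{-r}$ on $[a,\infty)$, we obtain
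\[
u=F+O(e^{-r})\quad\text{and}\quad\tilde u=O(e^{-r})\qquad\text{on }[-1,4L].
\]
On $(4L,\infty)$ we have $|u|\le|\tilde u|$, and $\tilde u$ vanishes at the points of $Z$. Both polynomials have degree at most some $D\ge r$ with
\[
D=O\big(r\sqrt L/a+K/\sqrt L\big)=O\big(K+\sqrt{Kr/a}\big).
\]

\emph{Damping on $[1/8,1]$.} Since $\tilde u=O(1)$ on $[-1,0]$, Chebyshev's extremal property gives $\tilde u=O(T_D(3))=O(6^D)$ on $[-1,1]$. Let $p_4$, of degree $O(D)$, be within $e^{-3D}$ of $1-G_{1/32,\,3D}(x-3/32)$ on $[-1,1]$. It is bounded by $2$ there. It is within $2e^{-3D}$ of $1$ on $[-1,a]$ and of $0$ on $[1/8,1]$.

Take $p=1-up_4$ and $\tilde p=\tilde up_4$. On $[-1,4L]$ we have $F-up_4=O(e^{-r})$, and beyond $4L$ we have $|F-up_4|\le e^{-r}+|\tilde p|$. This proves (i). Property (ii) follows from the bounds on $\tilde u$ and from $6^De^{-3D}\le e^{-r}$.
\end{proof}

\subsection{Lanczos with an inexact solver}

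\begin{proof}[Proof of Lemma~\ref{lem:step}]
Assume $\|y\|=1$ and write $G=G_{a,r}$. Fix an iteration $q$ and let $V=[v_1,\dots,v_q]$.

\emph{Backward error.} Extend $v_1,\dots,v_q$ to an orthonormal basis, taking $v_{q+1}=w_q'/\beta_q$ if $\beta_q\ne0$. Write $S$ in this basis. For each $j\le q$ and $i\ge j$, replace entries $(i,j)$ and $(j,i)$ by $v_i^\top w_j$. The part of column $j$ on and below the diagonal changes by at most $\eta$ in norm. The resulting symmetric matrix $\tilde S$ therefore satisfies
\begin{equation}\label{eq:back}
\|\tilde S-S\|_F\le\sqrt{2q}\,\eta\le\frac{\epsilon a}{2\sqrt r},\qquad \tilde SV=VH+w_q'e_q^\top.
\end{equation}
So the computation is exact Lanczos for $\tilde S$. In particular $H=V^\top\tilde SV$, and $p(\tilde S)y=Vp(H)e_1$ whenever $\deg p<q$. The spectra of $\tilde S$ and $H$ lie in $[-1,\rho]$.

\emph{Number of calls.} By \eqref{eq:back} and Weyl's inequality, $\tilde S$ has at most $k$ eigenvalues in $(a,1/8)\cup(1,\infty)$. By interlacing, $H$ has no more eigenvalues above $1$ than $\tilde S$ has.

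Suppose $H$ has $j\ge1$ eigenvalues in $(a,1/8)=(c-s,c+s)$. Their eigenvectors span a space in which the condition $e_q^\top z=0$ leaves at least $j-1$ dimensions. For such $z\ne0$,
\[
\|(\tilde S-cI)Vz\|=\|(H-cI)z\|<s\|z\|.
\]
So $\tilde S$ has at least $j-1$ eigenvalues in this interval. It follows that $K\le r+k+1$ at every iteration, and the stopping rule gives the stated count.

\emph{Error.} We claim that on termination
\begin{equation}\label{eq:err}
\|G(\tilde S)y-VG(H)e_1\|=O(e^{-r}).
\end{equation}
If $\beta_q=0$, the left side is zero. If $q=q_{\max}$, write $G(x)=1-G_{a/\rho,\,r}(-x/\rho)$ and use Lemma~\ref{lem:gauss} with $b=1/\rho$. This gives a polynomial of degree less than $q$ within $e^{-r}$ of $G$ on $[-1,\rho]$, which implies \eqref{eq:err}.

In the remaining case, apply Lemma~\ref{lem:poly} with $Z$ the set of eigenvalues of $H$ in $(a,1/8)\cup(1,\infty)$. Both polynomials have degree less than $q$. Property (ii) covers the whole spectrum of $H$, so
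\[
\|\tilde p(\tilde S)y\|=\|\tilde p(H)e_1\|=O(e^{-r}).
\]
By (i), both $\|(G-p)(\tilde S)y\|$ and $\|(G-p)(H)e_1\|$ are $O(e^{-r})$. This proves \eqref{eq:err}.

Finally, \eqref{eq:lip} and \eqref{eq:back} give $\|G(\tilde S)-G(S)\|\le\epsilon/2$. Replacing $G$ by $\bar G_{a,r}$ costs $e^{-r}$. The total error is at most $\epsilon$ when $c_1$ is large.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

The proof compares two rare events for an $N\times N$ Haar unitary $U$. With probability at least $e^{-45m^2}$, the matrix has an eigenvalue very near a prescribed point, isolated by a gap of order $m/N$. On this event a fast projection algorithm would find the eigenvector. However, no algorithm with $N/25$ queries finds such a vector with probability above $e^{-48m^2}$. All algorithms are assumed measurable.

\subsection{Eigenvectors are hard to find}

A \emph{shifted query} specifies $v\in\C^N$, a parameter $|\zeta|<1$, and $W\in\{U,U^*\}$. It returns $u=(I-\zeta W)^{-1}v$ and $Wu$. The case $\zeta=0$ is a plain product.

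Each query reveals $U$ on one vector, namely $u$ if $W=U$ and $U^*u$ otherwise. Let $\cV$ be the span of these vectors, and call a query \emph{new} if it enlarges $\cV$. Let $T$ be the partial isometry that equals $U$ on $\cV$ and $0$ on $\cV^\perp$. The \emph{cell} of $T$ is the set of unitaries that agree with $T$ on $\cV$. They have the form $T+Y'OY^*$, where $Y,Y'$ are orthonormal bases of $\ker T,\ker T^*$ and $O$ is unitary. Taking $O$ Haar defines the uniform distribution on the cell.

The next two lemmas are proved in Appendices~\ref{app:post} and~\ref{app:mom}.

\begin{lemma}[Conditional law]\label{lem:post}
Earlier answers determine whether a query is new, and determine its answer if it is not. If $\cV\ne\C^N$, a new query exists for each $\zeta$ and $W$. Suppose a deterministic algorithm makes $t$ new queries, with parameters $\zeta_1,\dots,\zeta_t$ (conjugated when $W=U^*$). Given the answers, $U$ has density proportional to $\prod_i|\det(I-\zeta_iU)|^2$ with respect to the uniform distribution on the cell.
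\end{lemma}

\begin{lemma}[Moments]\label{lem:mom}
Let $T$ be a random partial isometry on $\C^N$ of fixed rank $t\le N/2$. Given $T$, let $U'$ be uniform on its cell. If the law of $U'$ is at most twice Haar measure, then $\E|\det(I-T)|^{\pm j}\le2e^{j^2}$ for all integers $1\le j\le N/4$.
\end{lemma}

The determinants in Lemma~\ref{lem:post} depend on the algorithm's choices. We remove them by making additional queries whose determinants cancel them.

\begin{lemma}\label{lem:hard}
Let $N$ be sufficiently large and fix $\theta_0$. Suppose a randomized algorithm makes at most $N/25$ shifted queries with $|\zeta|\le1/2$ and outputs a unit vector $x$. For all $\delta>0$ and integers $1\le j\le N/4$,
\[
\Pr\big[\|(I-e^{-\ii\theta_0}U)x\|\le\delta/N\big]\le2e^{j^2}(e\delta)^{j/2}.
\]
\end{lemma}

\begin{proof}
By rotation invariance assume $\theta_0=0$, and fix the algorithm's random seed. Append a query for $Ux$, so that $x\in\cV$. By skipping queries that are not new and adding plain products, we may assume there are exactly $K=\lfloor N/22\rfloor$ queries, all new.

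Apply Lemma~\ref{lem:complete} to their parameters and factor $h(z)=\prod_{i=1}^{10K}(1-\zeta_i'z)$. Since $R$ has no zero in the closed unit disk, $|\zeta_i'|<1$. Make $10K$ further new queries to $U$ with these parameters. The final $T$ has rank $11K\le N/2$.

By Lemma~\ref{lem:post}, the conditional density of $U$ on the cell is proportional to $|\det R(U)|^2$. The ratio of its maximum to its minimum is at most $\big(\frac{1+e^{-K}}{1-e^{-K}}\big)^{2N}\le2$. So the density is at least $1/2$. Hence Lemma~\ref{lem:mom} applies to $T$, and equally to $e^{\ii\theta}T$ for every fixed $\theta$.

Let $\phi(z)=\det(I-zT)$ and $s=1-1/N$. Lemma~\ref{lem:mom} and the subharmonicity of $|\phi|^j$ give
\[
\E|\phi(1)|^{-j}\le2e^{j^2},\qquad \E|\phi(s)|^j\le2e^{j^2}.
\]
Let $B=(I-sT)^{-1}(I-T)$. By von Neumann's inequality for contractions,
\[
\|B\|\le\sup_{|z|\le1}\Big|\frac{1-z}{1-sz}\Big|=\frac2{1+s}\le1+\frac1N.
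\]
On the event in question $\|Bx\|\le\delta$, because $Tx=Ux$ and $\|(I-sT)^{-1}\|\le N$. Thus $|\phi(1)/\phi(s)|=|\det B|\le e\delta$. By Markov's inequality the event has probability at most $(e\delta)^{j/2}\,\E|\phi(s)/\phi(1)|^{j/2}$. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Isolated eigenvalues are not too rare}

Let $f_h(z)=h^{-1}(1+z+\dots+z^{h-1})$. For $|\theta|\le\pi$ we have $|f_h(e^{\ii\theta})|\le\min\{1,\pi/(h|\theta|)\}$. For $|\theta|\le1/h$ we have $|f_h(e^{\ii\theta})|^2\ge1/2$. Appendix~\ref{app:gap} proves the following.

\begin{lemma}\label{lem:gap}
Let $m\ge1$, $N\ge8m$ and $0<\delta_0\le1$. Fix $\theta_0$, and let $J$ be the union of the arcs of radius $m/N$ about $\theta_0$ and $-\theta_0$.
\begin{enumerate}
\item[(a)] With probability at least $(\delta_0/\pi)e^{-44m^2}$, exactly one eigenangle of $U$ lies in $J$, and it is within $\delta_0/N$ of $\theta_0$.
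\item[(b)] For fixed $h$ and $\theta'$, the bound $\sum_s|f_h(e^{\ii(\theta_s-\theta')})|^2\le N/h+10m$ fails with probability at most $e^{-50m^2}$.
\end{enumerate}
\end{lemma}

\subsection{From projection to an eigenvector}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $d=O(1)$, we need only that $q\ge1$. This follows by considering $A\in\{0,\pm\sqrt{2\lambda}\,yy^\top\}$ for a unit vector $y$. Otherwise put
\[
m=\lfloor\min\{\ell/100,\ d/16\}\rfloor,\qquad\delta_0=e^{-100m}\ge\epsilon.
\]
By taking $c_0$ small, we may assume that $m$ exceeds any given absolute constant. With a small absolute constant $c$, choose parameters as follows.
\begin{itemize}
\item \emph{Case 1: $k\ge80m$.} Let $N=\lfloor\min\{d/2,\ cm/\gamma,\ c\sqrt{mk/\gamma}\}\rfloor$, $h=\lceil8N/k\rceil$ and $\theta_0=1/(2h)$.
\item \emph{Case 2: $k<80m$.} Let $N=\lfloor\min\{d/2,\ cm/\sqrt\gamma\}\rfloor$ and $\theta_0=0$.
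\end{itemize}
If $c_0$ is small in terms of $c$, then $N\ge8m$. Also $N=\Omega(Q)$, since either $m=\Theta(\ell)$, or $m=\Theta(d)$ and $N\ge8m$. We assume $q\le N/200$ and derive a contradiction.

Let $h_0=\lfloor N/200\rfloor$. Let $\mathcal G$ be the event that Lemma~\ref{lem:gap}(a) holds, that (b) holds for $(h_0,\theta_0)$, and, in Case 1, that (b) holds for $(h,0)$. For large $m$, $\Pr[\mathcal G]\ge e^{-45m^2}$. We describe a procedure that runs on every $U$, cutting off each run of the PCP algorithm after $q$ queries, and we analyze it on $\mathcal G$. Write $\hat U=e^{-\ii\theta_0}U$, and let $u$ be a unit eigenvector for the isolated eigenangle.

\paragraph{The input vector.} Draw a standard complex Gaussian $g$, and let $y$ be the normalization of $f_{h_0}(\hat U)^2g$. At the isolated eigenvalue $|f_{h_0}|\ge1-\delta_0$. Summed over the other eigenvalues,
\[
\sum|f_{h_0}|^4\le\Big(\frac{\pi N}{h_0m}\Big)^2\Big(\frac N{h_0}+10m\Big)=O(1/m).
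\]
Also $\Pr[|u^*g|^2\ge1/4]>3/4$. By Markov's inequality, with probability at least $1/2$ the vector $z=uu^*y$ has $\|z\|^2\ge1/2$. Assume this holds. We use the PCP algorithm to approximate $z$.

\paragraph{The matrix.} Identify $\C^N$ with $\R^{2N}$, so that adjoints become transposes and multiplicities double. Matrices are padded with zeros to size $d\times d$. Let
\[
A=I+\tfrac12U,\qquad M=\tfrac54I+\tfrac12(U+U^*).
\]
The eigenvalues of $M$ are $\frac54+\cos\theta_s$. For each $\mu>0$ there is $\zeta\in(-\frac12,0)$ with $(1+\zeta^2)/(-2\zeta)=\frac54+\mu$, and then
\[
M+\mu I=(-2\zeta)^{-1}(I-\zeta U)(I-\zeta U^*).
\]
So each query to $A$ can be answered with at most two shifted queries having $|\zeta|\le1/2$.

\paragraph{Case 1.} Here $1/2\ge\theta_0\ge\min\{1/4,\ k/(32N)\}\ge2m/N$. Use the two thresholds
\[
\lambda_\pm=\tfrac54+\cos\big(\theta_0\pm\tfrac m{2N}\big).
\]
Every $|\theta_s|$ is at distance at least $m/(4N)$ from both of these angles, and $\sin\theta\ge\theta_0/4$ on $[\theta_0/2,3\theta_0/2]$. So both relative gaps are
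\[
\Omega(m\theta_0/N)=\Omega\big(\min\{m/N,\ mk/N^2\}\big),
\]
which is at least $\gamma$ when $c$ is small. By (b), at most $2(N/h+10m)\le k/2$ eigenangles lie in $[-1/h,1/h]$. Both projections thus have real rank at most $k$, and their difference is $uu^*$. Two independent runs give $z$ to error $2\epsilon$ with probability at least $4/9$.

\paragraph{Case 2.} The top eigenspace of $M$ is the real plane spanned by $z$ and $\ii z$. To allow $k=1$ we remove one dimension. Let $w=\ii y$, let $\Pi=I-ww^\top$ on $\R^{2N}$, and use the matrix $A\Pi$. With $C=(M+\mu I)^{-1}$,
\[
(\Pi M\Pi+\mu I)^{-1}=\mu^{-1}ww^\top+C-\frac{Cww^\top C}{w^\top Cw}.
\]
So each query to $A\Pi$ costs at most four shifted queries.

Put $\Delta=1-\cos(m/N)$. In the real inner product $z\perp w$, so $z$ is an eigenvector of $\Pi M\Pi$. Its eigenvalue is at least $\frac54+\cos(\delta_0/N)\ge\frac94-\Delta/8$. Now let $v$ be a unit vector orthogonal to $z$ and $w$. Since $\langle w,\ii z\rangle=\|z\|^2$, Bessel's inequality gives
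\[
\langle v,\ii z/\|z\|\rangle^2\le1-\|z\|^2\le\tfrac12.
\]
At least half of the squared norm of $v$ thus lies outside the top plane, and $v^\top Mv\le\frac94-\Delta/2$. At threshold $\lambda=\frac94-\Delta/4$ there is therefore exactly one top component, and the relative gap is $\Omega(m^2/N^2)\ge\gamma$. The projection of $y$ onto this component is $z$. One run gives $z$ to error $\epsilon$ with probability at least $2/3$.

\paragraph{The contradiction.} In either case we have found $x$ with $\|x-z\|=O(\delta_0)$. Let $x'=f_{h_0}(\hat U)x$. Then $\|x'\|\ge1/2$. Moreover $\|(I-\hat U)z\|\le\delta_0/N$ and $\|(I-\hat U)f_{h_0}(\hat U)\|\le2/h_0$, so
\[
\|(I-\hat U)x'\|\le O(\delta_0/N)\,\|x'\|.
\]
The procedure uses at most $3h_0+4q\le7N/200$ shifted queries, and it achieves this bound with probability at least $\frac29e^{-45m^2}$. But Lemma~\ref{lem:hard} with $j=m$ bounds that probability by
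\[
2e^{m^2}\big(O(1)\,e^{-100m}\big)^{m/2}\le e^{-48m^2}.
\]
For large $m$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:pcr}]
For each hard matrix $A$ above, spend one more query on $b=Ay$. Then $A_\lambda^\dagger b=Py$. The kernel of $A$ is known, and its nonzero singular values lie in $[1/2,3/2]$. Removing the kernel component of a PCR solution thus gives $Py$ to error $3\epsilon$, and the rest of the proof is unchanged. For $d=O(1)$, use $b=y$ and $A=\pm\sqrt{2\lambda}\,yy^\top$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:matvec}]
The instances above satisfy $\|A\|^2\le2\lambda$, so $\Omega(Q)$ products are needed. This is the claimed order if $k\le\ell/\gamma$ or $\kappa<256$. Otherwise the claimed order is $\min\{d,k,\sqrt\kappa\,\ell/\gamma\}$. In that case repeat Case 1 with
\[
A=I-U,\qquad N=\lfloor\min\{d/2,\ k/2,\ cm\sqrt\kappa/\gamma\}\rfloor\ge8m,\qquad\theta_0=\max\{8/\sqrt\kappa,\ 2m/N\}\le\tfrac12,
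\]
and thresholds $\lambda_\pm=2-2\cos(\theta_0\pm\frac m{2N})$. The rank condition is automatic, since $2N\le k$. We have $\kappa\lambda_\pm\ge\kappa\theta_0^2/4\ge\|A\|^2$. The relative gaps are $\Omega(m/(N\theta_0))=\Omega(\min\{1,m\sqrt\kappa/N\})\ge\gamma$. Each product is one shifted query with $\zeta=0$, so the same contradiction gives $q>N/200$.
\end{proof}

\appendix

\section{The conditional law after shifted queries}\label{app:post}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
Consider a query with $W=U$. The other case follows by taking adjoints, since $|\det(I-\zeta U^*)|=|\det(I-\bar\zeta U)|$. On the current cell write $U=T+Y'OY^*$, and put
\[
B=\zeta Y^*(I-\zeta T)^{-1}Y',\qquad\tilde v=Y^*(I-\zeta T)^{-1}v,\qquad\tilde u=Y^*u.
\]
The equation for $u$ reads $u=(I-\zeta T)^{-1}(v+\zeta Y'O\tilde u)$, so $(I-BO)\tilde u=\tilde v$. Also
\[
\det(I-\zeta U)=\det(I-\zeta T)\det(I-BO),
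\]
so $I-BO$ is invertible for every unitary $O$. The answer carries the same information as $(\tilde u,O\tilde u)$. The query is new exactly when $\tilde v\ne0$, and the map $v\mapsto\tilde v$ is onto. This proves the claims about new queries.

Let $J(O)=|\det(I-BO)|^2$. By Bayes' rule and induction, it suffices to prove the following. If $O$ is Haar and $\tilde v\ne0$, then given $(\tilde u,O\tilde u)=(x,w)$, the matrix $O$ has density proportional to $J$ on $\{O:Ox=w\}$.

Let $g(O,x)$ be continuous for $x\ne0$. For fixed $x,w$ with $\|w\|=\|x\|>0$, define
\[
\hat g(x,w)=\frac{\E[g(O,x)J(O)\mid Ox=w]}{\E[J(O)\mid Ox=w]}.
\]
This function is continuous. We must show that $\E[g(O,\tilde u)-\hat g(\tilde u,O\tilde u)]=0$. Integrate this expression against a continuous function $\psi(\tilde v)$ with compact support away from zero, and substitute $\tilde v=(I-BO)x$. The real Jacobian is $J(O)$, so the integral equals
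\[
\int\E\Big[\psi(x-BOx)\,\big(g(O,x)-\hat g(x,Ox)\big)\,J(O)\Big]dx.
\]
Conditioning on $Ox$ shows that the integrand vanishes. The original expression is continuous in $\tilde v$, so it vanishes for every $\tilde v\ne0$.
\end{proof}

\section{Moments of the revealed determinant}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
A vector fixed by $T$ is fixed by $U'$, so $I-T$ is invertible almost surely.

\paragraph{Revealing one more vector.} We adapt the factorization of \cite{BHNY}. Suppose $\dim\ker T=i$, and pick a unit vector $v\in\ker T$. Then $w=U'v$ is uniform on the unit sphere of $\ker T^*$. Given $w$, the matrix $U'$ is uniform on the cell of $T^+=T+wv^*$. With $z=(I-T^*)^{-1}v$,
\[
\det(I-T^+)=\det(I-T)\,(1-z^*w).
\]
The sum $z=v+T^*z$ is orthogonal. So the projection of $z$ onto $\ker T^*$ has squared norm $\|z\|^2-\|T^*z\|^2=1$. Hence $z^*w$ is independent of the past and is distributed as the first coordinate $\xi_i$ of a uniform unit vector in $\C^i$.

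For $s>-i$, the binomial series, the moments $\E|\xi_i|^{2p}=p!\,\Gamma(i)/\Gamma(i+p)$ and Gauss's summation formula give
\[
\nu_i(s):=\E|1-\xi_i|^s={}_2F_1(-\tfrac s2,-\tfrac s2;i;1)=\frac{\Gamma(i)\Gamma(i+s)}{\Gamma(i+s/2)^2}.
\]
Since $(\log\Gamma)''(x)\le2/x$ for $x\ge1$, we have $\log\nu_i(\pm j)\le2j^2/N$ when $i>N/2$. Therefore
\begin{equation}\label{eq:nu}
\prod_{i=N-t+1}^N\nu_i(\pm j)\le e^{j^2}.
\end{equation}
Starting from $T=0$, the factorization also shows that a Haar unitary $W$ of size $n$ has $\E|\det(I-W)|^j=\prod_{i\le n}\nu_i(j)$.

\paragraph{Positive moments.} Revealing all of $U'$ gives
\[
\E|\det(I-T)|^j\prod_{i\le N-t}\nu_i(j)=\E|\det(I-U')|^j\le2\prod_{i\le N}\nu_i(j).
\]
Now apply \eqref{eq:nu}.

\paragraph{Negative moments.} The corresponding Haar moment is infinite, so we stop revealing at a partial isometry $T_1$ with $\dim\ker T_1=j$. We will show that
\begin{equation}\label{eq:neg}
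\E|\det(I-T_1)|^{-j}\le2\prod_{i=1}^{N-j}\nu_i(j)=2\prod_{i=j+1}^N\nu_i(-j),
\end{equation}
where the equality holds because $\nu_i(j)=\nu_{i+j}(-j)$. The left side equals $\E|\det(I-T)|^{-j}\prod_{i=j+1}^{N-t}\nu_i(-j)$, so \eqref{eq:nu} and \eqref{eq:neg} finish the proof.

For small $\eta>0$, define a function $g_\eta$ on unitary matrices as follows. If exactly $j$ eigenangles lie in $[-\eta,\eta]$ and the others lie outside $[-\sqrt\eta,\sqrt\eta]$, let $g_\eta$ be the product of $|1-e^{\ii\theta}|^{-j}$ over those others. Otherwise let $g_\eta=0$. Let $\pi_\eta$ be the probability that a $j\times j$ Haar unitary has all its eigenangles in $[-\eta,\eta]$. Below, $\eta\to0$ with $N$ and $j$ fixed.

First let $U$ be Haar. In Weyl's density, the cross terms between the $j$ small angles and another angle $\theta$ multiply to $(1+o(1))|1-e^{\ii\theta}|^{2j}$, uniformly on the support of $g_\eta$. Since $\binom Nj\frac1{N!}=\frac1{j!(N-j)!}$, this gives
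\begin{equation}\label{eq:haar}
\limsup_{\eta\to0}\frac{\E g_\eta(U)}{\pi_\eta}\le\prod_{i=1}^{N-j}\nu_i(j).
\end{equation}

Next fix $T_1$ with $I-T_1$ invertible. Let $Y,Y'$ be orthonormal bases of $\ker T_1,\ker T_1^*$. Let $X$ be an orthonormal basis of the $j$-dimensional space $\mathcal X=(I-T_1)^{-1}\operatorname{range}(Y')$. Each $x\in\mathcal X$ is an orthogonal sum $x=T_1x+Y'c$, so
\[
\|c\|^2=\|x\|^2-\|T_1x\|^2=\|Y^*x\|^2.
\]
Hence $C=X^*Y$ is invertible, and $Y^*x\mapsto c$ is a unitary map $O$. The matrix $W_0=T_1+Y'OY^*$ lies in the cell, and its fixed space is exactly $\mathcal X$.

Let $D$ be the absolute determinant of $I-W_0$ on $\mathcal X^\perp$. We have $I-T_1=(I-W_0)+W_0YY^*$ and $X^*W_0=X^*$. Add $sXX^*$ to $I-W_0$, apply the matrix determinant lemma, and let $s\to0$. The result is
\[
|\det(I-T_1)|=D\,|\det C|^2.
\]

A uniform element of the cell can be written as $W_0\exp(\ii YHY^*)$, where $H$ is Hermitian, $\|H\|\le\pi$, and $e^{\ii H}$ is Haar of size $j$. The density of $H$ is continuous and positive at $0$. Put $H=\eta H_1$. By first-order perturbation theory, $j$ of the eigenangles equal $\eta$ times the eigenvalues of $CH_1C^*$, up to $o(\eta)$. The others tend to the nonzero eigenangles of $W_0$. So $g_\eta\to D^{-j}$ whenever $\|CH_1C^*\|<1$.

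The map $H_1\mapsto CH_1C^*$ multiplies volume by $|\det C|^{2j}$, and $\pi_\eta=\Pr[\|H_1\|\le1]$. Fatou's lemma therefore gives
\[
\liminf_{\eta\to0}\frac{\E[g_\eta(U')\mid T_1]}{\pi_\eta}\ge D^{-j}|\det C|^{-2j}=|\det(I-T_1)|^{-j}.
\]
Take expectations and use Fatou's lemma again. Since $\E g_\eta(U')\le2\,\E g_\eta(U)$, inequality \eqref{eq:haar} yields \eqref{eq:neg}.
\end{proof}

\section{The probability of an isolated eigenvalue}\label{app:gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
(a) Let $J_0\subseteq J$ be the arc of radius $\delta_0/N$ about $\theta_0$. Let $B$ and $B_0$ be the $N\times N$ Toeplitz matrices with symbols $1_{J^c}$ and $1_{J_0}$.

We first bound $B$ from below. Let $p$ have degree less than $N$, and normalize $g(\theta)=|p(e^{\ii\theta})|^2$ so that $\int_{J^c}g=1$. Then $g\le N$ outside a set of measure at most $|J|+1/N\le5m/N$. The Remez inequality gives $g\le Ne^{20m}$, so $\int_{-\pi}^\pi g\le1+4me^{20m}\le e^{22m}$. Thus $e^{-22m}I\preceq B\preceq I$.

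By concavity, $\log x\ge-44m(1-x)$ on $[e^{-22m},1]$. Also $\tr(I-B)=N|J|/(2\pi)\le m$. Hence $\det B\ge e^{-44m^2}$. By Heine's identity, the probability we want is the coefficient of $s$ in $\det(B+sB_0)$. This coefficient is
\[
\det B\cdot\tr(B^{-1}B_0)\ge\det B\cdot\tr B_0\ge e^{-44m^2}\delta_0/\pi.
\]

(b) The function $F(\theta)=|f_h(e^{\ii(\theta-\theta')})|^2$ has $\hat F_0=1/h$ and $|\hat F_p|=\max\{h-|p|,0\}/h^2$. So $\sum_{p\ge1}p|\hat F_p|^2\le1/2$. Szeg\H{o}'s theorem gives
\[
\E\exp\Big(t\Big(\sum_sF(\theta_s)-N/h\Big)\Big)\le e^{t^2/2}.
\]
Apply Markov's inequality with $t=10m$.
\end{proof}

\end{document}
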